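\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ffi}{\varphi}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\dN}{\partial^N}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\title{Free energy and entropy for multiple species Ginzburg--Landau systems out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the steady states of conservative Ginzburg--Landau dynamics with several species and no detailed balance, such as mixtures whose components are kept at different temperatures. These measures are not explicit. For strongly monotone chemical potentials, in any dimension and with no smallness assumption, we prove that they satisfy a large deviation principle whose rate function is the quasi-potential of macroscopic fluctuation theory. We then determine when this free energy is additive: exactly when the noise is isotropic and the limiting cross-diffusion system has an entropy obeying a fluctuation--dissipation relation. For unequal temperatures this fails for an open and dense set of uniformly convex potentials. The steady states are then not Gibbsian, even in dimension one.
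\end{abstract}

\section{Introduction}
In 1988, Guo, Papanicolaou and Varadhan obtained in \cite{GPV} the hydrodynamic limit of the conservative Ginzburg--Landau dynamics, a lattice form of Model B. With two species, this dynamics reads on a discrete torus with $N^d$ sites
\begin{align*}
\left\{\begin{array}{l}
\dd\ffi_1=\Delta\big[\partial_1V(\ffi_1,\ffi_2)\big]\,\dd t+\sqrt{2T_1}\,\mathrm{div}\,\dd W_1,\\[2mm]
\dd\ffi_2=\Delta\big[\partial_2V(\ffi_1,\ffi_2)\big]\,\dd t+\sqrt{2T_2}\,\mathrm{div}\,\dd W_2.
\end{array}\right.
\end{align*}
The two conserved densities interact through the potential $V$, and each has its own heat bath. If $T_1=T_2$, the steady state is a product measure conditioned on the two masses. A macroscopic profile $u$ then has probability about $\exp(-N^d\V(u))$, and the free energy $\V$ is \emph{additive}:
\begin{equation}\label{eq:add}
\V(u)=\int s(u(x))\,\dd x .
\end{equation}
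If $T_1\neq T_2$, there is in general no formula for the steady state. Does it still have a free energy? If so, is that free energy additive?

These questions underlie the attempts to extend thermodynamics to homogeneous steady states \cite{ELS,ST,BDD}, since additivity is what allows one to define chemical potentials. For the first one, macroscopic fluctuation theory \cite{BDGJL,MFT} predicts that $\V$ is the quasi-potential of a dynamical large deviation principle, of the kind proved by Donsker and Varadhan \cite{DV} in the reversible case. This has been established for exclusion processes driven at the boundary \cite{DLS,BG} or by a slow reaction \cite{FLT}. In those models the fast part of the dynamics is reversible for a known measure, and the proofs rely on it. As for the second question, anisotropy has been expected to produce long-range correlations since \cite{GLMS,GLS}. Isotropic mixtures are more delicate. Grosberg and Joanny \cite{GJ} found an effective local free energy for particles at two temperatures, at the second virial order. Very recently Metzger, Kafri, Kardar and Tailleur \cite{MKKT} argued, by perturbation theory and simulations, that nonlinear terms create long-range correlations in such mixtures. To our knowledge, neither question has had a rigorous answer for a nonlinear mixture whose bulk dynamics has no explicit invariant measure.

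We answer both for systems of the form
\begin{equation}\label{eq:GL}
\dd\ffi=\Delta_N\big[\mu(\ffi)\big]\,\dd t+\sum_{j=1}^d(\dN_j)^*\sigma_j\,\dd W_j,\qquad \sigma_j:=(2\Theta_j)^{1/2},
\end{equation}
written here in the diffusive scaling. The unknown $\ffi(t,x)\in\R^n$ is indexed by $x\in\Lambda_N:=(N^{-1}\Z/\Z)^d$, and the $W_j(\cdot,x)$ are independent standard Brownian motions in $\R^n$. The matrix $\Theta_j$ is the temperature in direction $j$. The chemical potential $\mu$ has finite range and need not be a gradient.

\textbf{Notations:} A function on $\Lambda_N$ is identified with the function on the unit torus $\T^d$ which is constant on the cells $x+[0,1/N)^d$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $\LL^2(\T^d)$, and $\|\cdot\|_Q$ for the norm of $\LL^2(Q)$, where $Q:=\R\times\T^d$. We set $\dN_jf(x):=N(f(x+e_j/N)-f(x))$ and $\Delta_N:=-\sum_j(\dN_j)^*\dN_j$. For a lattice function with zero average, $\|f\|_{-1}^2:=\langle f,(-\Delta_N)^{-1}f\rangle$. The eigenvalue of $-\Delta_N$ at frequency $k\in(-N/2,N/2]^d$ is at least $16|k|^2$, and one has $\|f\|_{\HH^{-1}}\le\|f\|_{-1}\le\|f\|$. A vector $a\in\R^n$ also denotes the corresponding constant configuration, and $\LL^2_m$ is the set of $u\in\LL^2(\T^d;\R^n)$ with average $m$. A \emph{cube permutation} is a map of $\T^d$ which, for some $l$, permutes by translations the $l^d$ cubes of side $1/l$. Constants $C$ never depend on $N$.

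\subsection{Quasi-potential and entropy structure}\label{subsec:ent}
On large scales one expects $\mu(\ffi)$ to be replaced by a function $\Phi(u)$ of the local densities. Forcing the noise by a field $h=(h_j)_j$ costs $\frac12N^d\|h\|_Q^2$ and should produce the solution $u^h$ of the cross-diffusion system
\begin{equation}\label{eq:skel}
\partial_tu-\Delta\big[\Phi(u)\big]=-\sum_{j=1}^d\partial_j(\sigma_jh_j),\qquad u(t)\in\LL^2_m,\quad u-m\in\LL^2(Q).
\end{equation}
This problem is well posed in our setting (Lemma \ref{lem:skel}). The \emph{quasi-potential} and the \emph{pressure} are
\begin{equation}\label{eq:VP}
\V_m(v):=\inf\Big\{\tfrac12\|h\|_Q^2:\ u^h(0)=v\Big\},\qquad
P_m(\lambda):=\sup_{v\in\LL^2_m}\big\{\langle\lambda,v-m\rangle-\V_m(v)\big\}.
\end{equation}

Suppose that all the $\Theta_j$ equal $\Theta$, and that $\Phi=(\Theta+A)\nabla s$ with $A$ antisymmetric. Testing \eqref{eq:skel} with $q:=\nabla s(u)$ gives
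\begin{equation}\label{eq:square}
\frac{\dd}{\dd t}\int_{\T^d}s(u)=\frac12\|h\|^2-\frac12\sum_{j=1}^d\|h_j-\sigma_j\partial_jq\|^2 ,
\end{equation}
so that $\V_m$ should be the integral of $s$. We give a name to this situation.

\begin{definition}[$\Theta$-entropy]\label{def:ent}
A map $\Phi:\R^n\to\R^n$ has a $\Theta$\emph{-entropy} if there are a convex $\mathscr C^1$ function $s$ and a constant antisymmetric matrix $A$ such that $\Phi=(\Theta+A)\nabla s$.
\end{definition}

For $A=0$ this is the Einstein relation with a symmetric Onsager matrix. It is a macroscopic property, which may hold without microscopic reversibility \cite{GJL}.

\subsection{Duality estimates and additive noise}
The noise cancels in the difference of two solutions of \eqref{eq:GL}. That difference is controlled by the following lattice form of the duality estimate of Pierre and Schmitt \cite{PS}, whose short proof is in the appendix.

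\begin{lemma}\label{lem:dual}
Let $w,z,g_j$ be time-dependent lattice functions, $w$ having zero average. If
$$\partial_tw=\Delta_Nz+\sum_j(\dN_j)^*g_j\qquad\text{and}\qquad\langle w,z\rangle\ge c_0\|w\|^2$$
for some $c_0>0$, then
$$\frac{\dd}{\dd t}\|w\|_{-1}^2+c_0\|w\|^2\le\frac1{c_0}\|g\|^2.$$
\end{lemma}

\begin{remark}
The lemma makes the steady state a Lipschitz image of a Gaussian measure. This will replace the entropy and Dirichlet form estimates of \cite{GPV,DV}, which need a reference invariant measure.
\end{remark}

\subsection{Statement of the main theorems}
\begin{theorem}\label{thm:ldp}
Let $d,n\ge1$ and assume:
\begin{itemize}
\item[\textnormal{\textbf{H1}}] $\mu(\ffi)(x)=\mu_0\big((\ffi(x+y/N))_{y\in\Z^d,\,|y|\le r}\big)$, where $\mu_0$ is a fixed $\mathscr C^1$ map with bounded derivative. We let $L$ be a Lipschitz constant of $\mu$ for $\|\cdot\|$, valid for all $N$.
\item[\textnormal{\textbf{H2}}] There is $c_0>0$ such that $\langle\mu(\ffi)-\mu(\psi),\ffi-\psi\rangle\ge c_0\|\ffi-\psi\|^2$ for all $N$, $\ffi$ and $\psi$.
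\item[\textnormal{\textbf{H3}}] The matrices $\Theta_j$ are symmetric and positive definite. We set $\theta:=\sum_j\mathrm{tr}\,\Theta_j$.
\end{itemize}
Then for each $m\in\R^n$, \eqref{eq:GL} has a unique invariant probability $\pi_{N,m}$ on configurations of average $m$. The limit $\Phi(m):=\lim_N\int\mu(\ffi)(0)\,\dd\pi_{N,m}$ exists. It is Lipschitz and strongly monotone, and
\begin{equation}\label{eq:close}
|\Phi(m)-\mu(m)|\le L\sqrt{\theta/c_0}.
\end{equation}
The measures $\pi_{N,m}$ satisfy a large deviation principle in $\HH^{-2}(\T^d;\R^n)$, with speed $N^d$ and good rate function $\V_m$. This function is infinite outside $\LL^2_m$, and on $\LL^2_m$
\begin{equation}\label{eq:quad}
C^{-1}\|v-m\|^2\le\V_m(v)\le C\|v-m\|^2.
\end{equation}
Finally, for every smooth $\lambda:\T^d\to\R^n$,
\begin{equation}\label{eq:pressure}
\lim_{N\to\infty}\frac1{N^d}\log\int e^{N^d\langle\lambda,\ffi-m\rangle}\,\dd\pi_{N,m}=P_m(\lambda).
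\end{equation}
\end{theorem}

Our second theorem says that the computation of Subsection \ref{subsec:ent} is the only way for $\V_m$ to be additive.

\begin{theorem}\label{thm:add}
Assume \textnormal{\textbf{H1}}--\textnormal{\textbf{H3}} and fix $m\in\R^n$. The following are equivalent.
\begin{itemize}
\item[\textnormal{(a)}] $\V_m$ has the form \eqref{eq:add} on $\LL^2_m$, for some Borel function $s$.
\item[\textnormal{(b)}] There is $\delta>0$ such that $P_m(\lambda\circ\tau)=P_m(\lambda)$ for every cube permutation $\tau$ and every smooth $\lambda$ which vanishes near the faces of the cubes and satisfies $\|\lambda\|<\delta$.
\item[\textnormal{(c)}] The $\Theta_j$ are all equal to one matrix $\Theta$, and $\Phi$ has a $\Theta$-entropy $s$.
\end{itemize}
In that case $\V_m(v)=\int_{\T^d}s(v)-s(m)$ on $\LL^2_m$, with $s$ as in \textnormal{(c)}.
\end{theorem}

Condition (c) does not involve $m$, so we may speak of additivity without specifying the densities. When it fails, (b) and \eqref{eq:pressure} show that the response to fields applied in separate macroscopic regions depends on the relative positions of these regions.

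Let us call the family $(\pi_{N,m})_N$ \emph{Gibbsian} if $\pi_{N,m}=e^{-H_N}\rho_N$, where $\rho_N$ is invariant under permutations of the sites, and $H_N$ is within $o(N^d)$, uniformly in $\ffi$, of the periodic Hamiltonian of a translation invariant interaction $(J_X)_X$ with $\sum_{X\ni0}\sup|J_X|<\infty$. Any single-site potential, and the conditioning on the masses, can be put in $\rho_N$.

\begin{corollary}\label{cor:gibbs}
If \textnormal{(c)} fails, then $(\pi_{N,m})_N$ is Gibbsian for no value of $m$.
\end{corollary}

\begin{remark}[Scope of the assumptions]
Three comments are in order.
\begin{itemize}
\item Neither the nonlinearity nor the violation of detailed balance has to be small. On the other hand, \textnormal{\textbf{H2}} excludes phase separation, about which we prove nothing.
\item For $n=1$ every increasing $\Phi$ has a $\Theta$-entropy. Additivity is then equivalent to isotropy of the noise, however irreversible $\mu$ may be.
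\item If $\Phi(u)=Bu$ is linear, the positive definite solution of $B\Gamma+\Gamma B^T=2\Theta$ gives the $\Theta$-entropy $\frac12u\cdot\Gamma^{-1}u$. With isotropic noise, a loss of additivity therefore needs both several species and a nonlinearity, in agreement with \cite{MKKT}.
\end{itemize}
\end{remark}

\begin{remark}[Origin of the tools]
Coupling by the same noise was used for hydrodynamic limits by Fritz \cite{Fr} and by Funaki and Spohn \cite{FS}. Cardaliaguet, Dirr and Souganidis \cite{CDS} treated monotone interface equations as a homogenization problem, with no explicit invariant measure. Testing with special oscillating solutions and compensated compactness are due to Murat and Tartar \cite{Ta}. For deterministic cross-diffusion, a duality bound, the convergence of a product and Minty's argument are combined by Lepoutre and Moussa \cite{LM}. Deducing large deviations from Gaussian isoperimetry follows Borell and Ledoux \cite{Bo,Le}. The Hamilton--Jacobi equation and the adjoint dynamics of Section \ref{sec:add} come from \cite{BDGJL}.
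\end{remark}

\subsection{Application to mixtures with several temperatures}
We return to the opening example, with $n\ge2$ species and an optional surface tension:
\begin{equation}\label{eq:twotemp}
\mu(\ffi)=\nabla V(\ffi)-KN^{-2}\Delta_N\ffi,\qquad\Theta_j=\Theta=\mathrm{Diag}(T_1,\dots,T_n).
\end{equation}
Here $K$ is a fixed symmetric nonnegative matrix and $T_i>0$. Let $\mathcal P$ be the set of $V\in\mathscr C^2(\R^n)$ whose Hessian is bounded and uniformly positive definite, with the topology of the norm $|V(0)|+|\nabla V(0)|+\sup|\D^2V|$. Assumptions \textbf{H1}--\textbf{H3} hold for all $V\in\mathcal P$.

\begin{theorem}\label{thm:twotemp}
Consider \eqref{eq:twotemp} in any dimension $d\ge1$.
\begin{itemize}
\item[\textnormal{(i)}] If the $T_i$ are all equal, the free energy is additive. Otherwise, the potentials for which it is not additive form an open and dense subset of $\mathcal P$.
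\item[\textnormal{(ii)}] Let $n=2$ and suppose that $\partial_{12}V/(\partial_{11}V+\partial_{22}V)$ is not constant. For each fixed ratio $T_1/T_2\ne1$, the free energy is not additive once $T_1$ is small enough.
\item[\textnormal{(iii)}] Let $n=2$ and $V(a)=\frac12|a|^2+G(a_1+a_2)$, where $G\in\mathscr C^2(\R)$ is convex and $G''$ has distinct finite limits at $\pm\infty$. The free energy is additive if and only if $T_1=T_2$.
\end{itemize}
\end{theorem}

\begin{remark}
Case \textnormal{(iii)} describes hot and cold species which are otherwise identical and share a crowding penalty. In contrast with \cite{DLS,BG}, the non-local free energy arises without any boundary. In contrast with \cite{GLMS,GLS}, it needs no anisotropy and occurs for $d=1$. We do not prove the decay rates of correlations predicted in \cite{MKKT}.
\end{remark}

Section \ref{sec:stat} constructs the stationary solutions and the map $\Phi$. In Section \ref{sec:limit} we pass to the limit for all forcings at once and prove Theorem \ref{thm:ldp}. Theorem \ref{thm:add} and its corollary are proved in Section \ref{sec:add}, and Theorem \ref{thm:twotemp} in Section \ref{sec:appli}.

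\section{Stationary solutions}\label{sec:stat}
\subsection{Construction and concentration}
We take $W$ to be a two-sided Brownian motion, realized on the set $\mathcal W$ of continuous paths with at most linear growth. For a lattice field $h\in\LL^2(Q)$ we write $W+h$ for the path $W+\int_0^\cdot h$. These shifts preserve $\mathcal W$ and form the Cameron--Martin space, whose norm is $N^{d/2}\|h\|_Q$. We use two classical facts \cite{Bo,Le}.
\begin{itemize}
\item If $\P(\mathcal G)\ge1/2$, every event containing $\{W+h:W\in\mathcal G,\ \|h\|_Q\le R\}$ has probability at least $1-e^{-N^dR^2/2}$.
\item If $F$ is measurable and $|F(W+h)-F(W)|\le\ell\|h\|_Q$ for all $W$ and $h$, then
\begin{equation}\label{eq:conc}
\E\,e^{t(F-\E F)}\le e^{t^2\ell^2N^{-d}/2}\quad\text{for all }t\in\R.
\end{equation}
In particular $\mathrm{Var}\,F\le\ell^2N^{-d}$ and $\P(|F-\E F|>\varepsilon)\le2e^{-N^d\varepsilon^2/(2\ell^2)}$.
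\end{itemize}

The drift in \eqref{eq:GL} is Lipschitz and the noise is additive, so the equation can be solved for every $W\in\mathcal W$.

\begin{lemma}\label{lem:stat}
For $a\in\R^n$ and $W\in\mathcal W$, the solution which equals $a$ at time $t_0$ converges locally uniformly, as $t_0\to-\infty$, to a solution $\ffi^a=\ffi^a[W]$ defined on $\R$. This process is stationary in time and space. The law of $\ffi^a(0)$ is the unique invariant probability $\pi_{N,a}$. Moreover, uniformly in $a$,
\begin{gather}
\sup_t\big\|\ffi^a[W+h](t)-\ffi^a[W](t)\big\|_{-1}+\big\|\ffi^a[W+h]-\ffi^a[W]\big\|_Q\le C\|h\|_Q,\label{eq:lip}\\
\E\|\ffi^a(0)-a\|^2\le\theta/c_0,\qquad\E\|\ffi^a(0)-a\|_{-1}^2\le CN^{-2/3}.\label{eq:mom}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dual} with $g=0$, two solutions with the same noise and the same average approach each other at rate $e^{-c_0t/2}$ in $\|\cdot\|_{-1}$. By Gronwall's lemma, the solution started at time $t_0$ stays within $C_N\sup_{[t_0,t_0+1]}|W-W(t_0)|$ of $a$ during one unit of time. Since $W$ grows at most linearly, these two facts give the convergence, and show that $\ffi^a(0)$ has moments of all orders. The construction commutes with translations of time and of the lattice, whence stationarity. The contraction also shows that every solution of average $a$ converges in law to $\ffi^a(0)$, whence uniqueness.

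Estimate \eqref{eq:lip} is Lemma \ref{lem:dual} with $g_j=\sigma_jh_j$, integrated from $t_0$, in the limit $t_0\to-\infty$.

By It\^o's formula, the drift of $\|\ffi^a-a\|_{-1}^2$ is at most $-2\langle\ffi^a-a,\mu(\ffi^a)-\mu(a)\rangle+2\theta$. Its mean vanishes, and \textbf{H2} gives the first bound in \eqref{eq:mom}. For the second, expand $\ffi^a(0)-a$ in a real Fourier basis which is orthonormal for $\|\cdot\|_{-1}$. Each coordinate is centered, by translation invariance, and has variance at most $CN^{-d}$, by \eqref{eq:conc} and \eqref{eq:lip}. The frequencies $|k|\le N^{1/3}$ thus contribute at most $CN^{-2d/3}$. The others contribute at most $N^{-2/3}\E\|\ffi^a(0)-a\|^2$.
\end{proof}

We shall also need \textbf{H2} in a local form. If $w=\ffi-\psi$ and $z=\mu(\ffi)-\mu(\psi)$, then $z=\mathcal Aw$ with $\mathcal A:=\int_0^1\D\mu(\psi+tw)\,\dd t$. This operator has range $r/N$, bounded entries, and a nonnegative quadratic form. Its commutator with a smooth function $\chi$ therefore has norm at most $C_\chi/N$, and
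\begin{equation}\label{eq:locmon}
\langle\chi^2w,z\rangle=\langle\chi w,\mathcal A\chi w\rangle+\langle\chi w,[\chi,\mathcal A]w\rangle\ge-\frac{C_\chi}N\|w\|^2.
\end{equation}
Here and below, cut-off functions are evaluated at the lattice points.

\subsection{The effective chemical potential}
Let $\Phi_N(a):=\E\,\mu(\ffi^a(t))(x)$, which does not depend on $t$ or $x$. By \eqref{eq:mom}, $\Phi_N$ satisfies \eqref{eq:close}.

\begin{proposition}\label{prop:Phi}
For all $a,b\in\R^n$,
\begin{equation}\label{eq:Phi}
(\Phi_N(a)-\Phi_N(b))\cdot(a-b)\ge c_0|a-b|^2,\qquad|\Phi_N(a)-\Phi_N(b)|\le\frac{L^2}{c_0}|a-b|.
\end{equation}
The sequence $\Phi_N$ converges uniformly to a map $\Phi$, which inherits \eqref{eq:close} and \eqref{eq:Phi}.
\end{proposition}

\begin{proof}
Let $w=\ffi^a-\ffi^b$ and $z=\mu(\ffi^a)-\mu(\ffi^b)$. The stationary process $\|w-(a-b)\|_{-1}^2$ has derivative $-2\langle w-(a-b),z\rangle$, which must have mean zero. Hence
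$$(\Phi_N(a)-\Phi_N(b))\cdot(a-b)=\E\langle w,z\rangle\ge c_0\,\E\|w\|^2.$$
Now $\E\|w\|^2$ is at least $|a-b|^2$, and at least $L^{-2}|\Phi_N(a)-\Phi_N(b)|^2$. This proves \eqref{eq:Phi}.

To compare two tori, take $N$ large, $N\le N'\le2N$ and $|a-b|\le1$. Let $\ffi'$ be the stationary solution of average $b$ on $\Lambda_{N'}$, with noise $W'$. Put $\gamma=N/N'$ and, for $y\in\{0,\dots,N-1\}^d$,
$$\psi(t,y/N):=\ffi'(\gamma^2t,y/N'),\qquad W(t,y/N):=\gamma^{-1}W'(\gamma^2t,y/N').$$
Then $W$ is a standard noise on $\Lambda_N$, and $\psi$ solves \eqref{eq:GL} away from the faces of $[0,1]^d$. Fix a nonzero $\chi\in\mathscr C_c^\infty((0,1)^d)$, and redefine $w=\ffi^a[W]-\psi$ and $z=\mu(\ffi^a[W])-\mu(\psi)$. Near the support of $\chi$ we have
$$\partial_tw=\Delta_Nz,\qquad\E w=a-b,\qquad\E z=\xi:=\Phi_N(a)-\Phi_{N'}(b).$$

Set $\widetilde w=w-(a-b)$, $\widetilde z=z-\xi$ and $U=(1-\Delta_N)^{-1}(\chi\widetilde w)$. With $\|f\|_1^2:=\|f\|^2+\sum_j\|\dN_jf\|^2$,
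$$\|U\|_1=\sup_{\|f\|_1\le1}\langle\widetilde w,\chi f\rangle\le C\big(\|\ffi^a-a\|_{-1}+\|\ffi'-b\|_{-1}\big),$$
because $\chi f$ can be regarded as a function on either torus. By \eqref{eq:mom} we thus have $\E\|U\|_1^2\le CN^{-2/3}$, and also $\E\|w\|^2+\E\|\widetilde z\|^2\le C$.

The stationary process $\langle\chi\widetilde w,U\rangle$ has derivative $2\langle\widetilde z,\Delta_N(\chi U)\rangle$, which therefore has mean zero. The discrete Leibniz rule gives $\|\Delta_N(\chi U)+\chi^2\widetilde w\|\le C\|U\|_1$. It follows that $|\E\langle\chi^2\widetilde w,\widetilde z\rangle|\le CN^{-1/3}$. Using \eqref{eq:locmon},
$$\|\chi\|^2\,(a-b)\cdot\xi=\E\langle\chi^2w,z\rangle-\E\langle\chi^2\widetilde w,\widetilde z\rangle\ge-CN^{-1/3}.$$
Take $b=a+N^{-1/6}e$, with $e$ any unit vector. Since $\Phi_{N'}$ is Lipschitz, we get $e\cdot(\Phi_N(a)-\Phi_{N'}(a))\le CN^{-1/6}$. This bound is summable over dyadic values of $N$, so $(\Phi_N)_N$ is uniformly Cauchy.
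\end{proof}

\section{Passing to the limit}\label{sec:limit}
\subsection{The limit equation}
\begin{lemma}\label{lem:skel}
For $h\in\LL^2(Q)$, \eqref{eq:skel} has a unique distributional solution $u^h$. Uniqueness also holds on each half-line $(-\infty,t)$. The map $t\mapsto u^h(t)$ is continuous in $\LL^2$, tends to $m$ at $\pm\infty$, and
\begin{equation}\label{eq:skelest}
\sup_t\|u^h(t)-m\|+\|\nabla u^h\|_Q\le C\|h\|_Q.
\end{equation}
The infimum in \eqref{eq:VP} is attained, the sets $\{\V_m\le c\}$ are weakly compact in $\LL^2$, and \eqref{eq:quad} holds.
\end{lemma}

\begin{proof}
Write $\Phi(m+w)-\Phi(m)=\kappa w+\mathcal R(w)$. By \eqref{eq:Phi}, for $\kappa$ large the Lipschitz constant of $\mathcal R$ is smaller than $\kappa$. For $w=u-m$, equation \eqref{eq:skel} is equivalent to Duhamel's formula
$$w=(\partial_t-\kappa\Delta)^{-1}\Big(\Delta\mathcal R(w)-\sum_j\partial_j(\sigma_jh_j)\Big).$$
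By Plancherel's theorem, the causal operator $(\partial_t-\kappa\Delta)^{-1}\Delta$ has norm at most $1/\kappa$ on $\LL^2(Q)$. The right-hand side is thus a contraction on square integrable functions with zero spatial average, on $\R$ or on a half-line. The same multiplier bound shows that the gradients of the Picard iterates started from $0$ stay below $C\|h\|_Q$. Hence $w\in\LL^2(\R;\HH^1)$ and $\partial_tw\in\LL^2(\R;\HH^{-1})$, which gives the continuity, the limits and \eqref{eq:skelest}.

If $h_k\rightharpoonup h$, the Aubin--Lions lemma and uniqueness give $u^{h_k}\to u^h$ in $\LL^2_{\rm loc}(Q)$, and $u^{h_k}(0)\rightharpoonup u^h(0)$ in $\LL^2$. The statements on the infimum and on compactness follow.

The lower bound in \eqref{eq:quad} is contained in \eqref{eq:skelest}. For the upper bound take $u(t)=e^{|t|\Delta}v$ for $t\le0$. It solves \eqref{eq:skel} there with $\sigma_jh_j=\partial_j(u+\Phi(u))$, and $\int_{-\infty}^0\|\nabla u\|^2=\frac12\|v-m\|^2$.
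\end{proof}

\subsection{Compactness}
The field $\ffi$ oscillates at the lattice scale, so it never converges strongly. One product is nevertheless weakly continuous.

\begin{lemma}\label{lem:prod}
Let $w_N,z_N,g_{N,j}$ be lattice functions which converge weakly in $\LL^2_{\rm loc}(Q)$ to $w,z,g_j$ and satisfy $\partial_tw_N=\Delta_Nz_N+\sum_j(\dN_j)^*g_{N,j}$. Then $\int_Q\chi\,w_N\cdot z_N\to\int_Q\chi\,w\cdot z$ for all $\chi\in\mathscr C_c^\infty(Q)$.
\end{lemma}

\begin{proof}
Put $U_N=(1-\Delta_N)^{-1}w_N$ and $r_N=(1-\Delta_N)^{-1}\big(z_N+\sum_j(\dN_j)^*g_{N,j}\big)$, so that $\partial_tU_N=r_N-z_N$. The functions $U_N$, $\dN_jU_N$, $\dN_i\dN_jU_N$, $\partial_tU_N$, $r_N$ and $\dN_jr_N$ are bounded in $\LL^2_{\rm loc}(Q)$. The inequality $\|\dN_jf\|^2\le\|f\|\,\|\Delta_Nf\|$, applied to time increments of $U_N$, controls the time translates of $\dN_jU_N$. By the Kolmogorov--Riesz theorem, $U_N$ and $\dN_jU_N$ converge strongly, to $U=(1-\Delta)^{-1}w$ and $\partial_jU$.

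Writing $w_N=U_N-\Delta_NU_N$ and summing by parts, we find
\begin{multline*}
\int_Q\chi\,w_N\cdot z_N=\int_Q\chi\,U_N\cdot z_N\\+\sum_j\int_Q\Big(\chi\,\dN_jU_N\cdot\dN_jr_N+\dN_j\chi\;\dN_jU_N\cdot z_N(\cdot+e_j/N)+\tfrac12\partial_t\chi\,|\dN_jU_N|^2\Big).
\end{multline*}
Each term on the right is the product of a strongly and a weakly convergent factor. The limit functions satisfy the same identity with ordinary derivatives, as one sees by mollifying their equation in $x$.
\end{proof}

We now put the noises for all $N$ on one probability space. In the next statement the exceptional set does not depend on the forcing, which may therefore depend on $W$ in any way.

\begin{proposition}\label{prop:lim}
Almost surely, the following holds. If lattice fields $h_N$ converge weakly to $h$ in $\LL^2(Q)$ along a subsequence, then $\ffi^m[W+h_N](0)\to u^h(0)$ in $\HH^{-2}$ along that subsequence.
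\end{proposition}

\begin{proof}
Let $f$ be a test function and $J$ a bounded interval. By \eqref{eq:lip}, the bound \eqref{eq:conc} applies, with $\ell$ independent of $N$, to
$$\int_Qf\cdot\ffi^a,\qquad\int_Qf\cdot\mu(\ffi^a),\qquad\|\ffi^a-a\|_{\LL^2(J\times\T^d)},\qquad\|\ffi^a(0)-a\|_{-1}.$$
Their means are controlled by Proposition \ref{prop:Phi} and \eqref{eq:mom}. By the Borel--Cantelli lemma, applied to countably many $f$ and $J$, we have almost surely for all $a\in\Q^n\cup\{m\}$
\begin{equation}\label{eq:corr}
\ffi^a\rightharpoonup a\ \text{ and }\ \mu(\ffi^a)\rightharpoonup\Phi(a)\ \text{ in }\LL^2_{\rm loc}(Q),\qquad\|\ffi^a(0)-a\|_{-1}\to0.
\end{equation}
The rest of the argument is deterministic.

Let $\psi_N=\ffi^m[W+h_N]$ and $v_N=\psi_N-\ffi^m[W]$. By \eqref{eq:lip}, $v_N$ is bounded in $\LL^2(Q)$. After extraction, $\psi_N\rightharpoonup u$ and $\mu(\psi_N)\rightharpoonup\overline\mu$ in $\LL^2_{\rm loc}(Q)$, with $u-m\in\LL^2(Q)$. For $a\in\Q^n$, apply Lemma \ref{lem:prod} to
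$$w_N=\psi_N-\ffi^a[W],\qquad z_N=\mu(\psi_N)-\mu(\ffi^a[W]),\qquad g_{N,j}=\sigma_jh_{N,j}.$$
Together with \eqref{eq:locmon} and \eqref{eq:corr}, it gives $(u-a)\cdot(\overline\mu-\Phi(a))\ge0$ almost everywhere. By continuity this holds at almost every point for all $a\in\R^n$. Choosing $a=u-\varepsilon e$ and letting $\varepsilon\to0$, we obtain $\overline\mu=\Phi(u)$.

The equation for $v_N$ contains no noise, and in the limit it becomes \eqref{eq:skel}. Hence $u=u^h$, and no extraction was needed. The same equation shows that $t\mapsto\langle v_N(t),f\rangle$ is bounded in $\HH^1(\R)$ for each smooth $f$ on $\T^d$. This function therefore converges at $t=0$ to $\langle u^h(0)-m,f\rangle$. Finally $v_N(0)$ is bounded in $\HH^{-1}$ by \eqref{eq:lip}, so it converges in $\HH^{-2}$, while $\ffi^m[W](0)\to m$ by \eqref{eq:corr}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ldp}}
Only the large deviation principle and \eqref{eq:pressure} remain. Let $X_N(W):=\ffi^m[W](0)$, whose law is $\pi_{N,m}$. Distances are taken in $\HH^{-2}$, where the sets $\mathcal K_R:=\{\V_m\le R^2/2\}$ are compact by Lemma \ref{lem:skel}.

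Let $\mathcal F$ be closed and $R^2/2<\inf_{\mathcal F}\V_m$. Then $\mathcal F$ is at positive distance from $\mathcal K_R$. By Proposition \ref{prop:lim} and the weak compactness of balls,
$$\sup_{\|h\|_Q\le R}\mathrm{dist}\big(X_N(W+h),\mathcal K_R\big)\longrightarrow0\quad\text{almost surely}.$$
The supremum is over lattice fields, and it is measurable by \eqref{eq:lip}. For large $N$ there is thus an event $\mathcal G$ of probability at least $1/2$ such that $X_N(W+h)\notin\mathcal F$ whenever $W\in\mathcal G$ and $\|h\|_Q\le R$. Gaussian isoperimetry gives $\P(X_N\in\mathcal F)\le e^{-N^dR^2/2}$, which is the upper bound.

Let $\mathcal O$ be open and $u^h(0)\in\mathcal O$. Let $h_N$ be the cell averages of $h$. By the Cameron--Martin formula, for a standard Gaussian variable $Z_N$,
$$\P(X_N\in\mathcal O)=\E\Big[\mathbf 1_{X_N(W+h_N)\in\mathcal O}\,\exp\Big(-N^{d/2}\|h_N\|_QZ_N-\tfrac12N^d\|h_N\|_Q^2\Big)\Big].$$
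The indicator tends to $1$ by Proposition \ref{prop:lim}. Restricting to $\{Z_N\le0\}$, we get $\P(X_N\in\mathcal O)\ge\frac14e^{-N^d\|h\|_Q^2/2}$ for large $N$, which is the lower bound.

For smooth $\lambda$, \eqref{eq:conc} and \eqref{eq:lip} give $\E\,e^{2N^d\langle\lambda,X_N-m\rangle}\le e^{C_\lambda N^d}$. This is the moment condition of Varadhan's lemma \cite[Theorem 4.3.1]{DZ}, which yields \eqref{eq:pressure}. \qed

\section{Additivity}\label{sec:add}
In this section $m$ is fixed and we drop it from $\V_m$ and $P_m$. By \eqref{eq:quad}, $P$ is convex and $0\le P(\lambda)\le C\|\lambda\|^2$, so $P$ is continuous on $\LL^2$. An additive $\V$ is invariant under cube permutations, so (a) implies (b).

\subsection{From the entropy to the free energy}
Assume (c) and let $M=\Theta+A$. The map $\nabla s=M^{-1}\Phi$ is bi-Lipschitz. Hence $s$ and its Legendre transform $s^*$ are uniformly convex with Lipschitz gradients, and $S(v):=\int s(v)-s(m)$ is comparable to $\|v-m\|^2$ on $\LL^2_m$. The regularity given by Lemma \ref{lem:skel} justifies the chain rule \eqref{eq:square}. Integrating it over $(-\infty,0)$ shows that $S\le\V$.

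Equality holds at $v\in\LL^2_m$ if $v$ can be reached with $h_j=\sigma_j\partial_jq$. Since $M-2\Theta=-M^T$, this means that $y(t)=u(-t)$ should solve
\begin{equation}\label{eq:adj}
\partial_ty=M^T\Delta\big[\nabla s(y)\big],\qquad y(0)=v,\qquad y-m\in\LL^2(\R_+;\HH^1).
\end{equation}
A solution is given by the implicit scheme of Alt and Luckhaus \cite{AL}. With $y^0=v$ and a step $\varepsilon>0$, define $q^k\in\HH^1$ and $y^k=\nabla s^*(q^k)$ by
$$\nabla s^*(q^k)-\varepsilon M^T\Delta q^k=y^{k-1}.$$
The left-hand side is Lipschitz and strongly monotone from $\HH^1$ to $\HH^{-1}$, hence invertible. The average is conserved, and convexity gives $S(y^k)+\varepsilon\sum_j\langle\partial_jq^k,\Theta\,\partial_jq^k\rangle\le S(y^{k-1})$. The interpolants of $y^k-m$ are therefore bounded in $\LL^2(\R_+;\HH^1)$, and their discrete time derivatives in $\LL^2(\R_+;\HH^{-1})$. By the Aubin--Lions lemma, a subsequence converges in $\LL^2_{\rm loc}$ to a solution of \eqref{eq:adj}. Thus $\V=S$, and (c) implies (a).

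\subsection{A Hamilton--Jacobi identity}
Call $(\lambda,v)$ an \emph{optimal pair} if $v$ attains the supremum defining $P(\lambda)$. By Lemma \ref{lem:skel}, every $\lambda\in\LL^2$ belongs to such a pair, and then $v-m\in\partial P(\lambda)$ and $\|v-m\|\le C\|\lambda\|$. The set of optimal pairs is closed under strong convergence of $\lambda$ and weak convergence of $v$.

We have no differentiability of $\V$. The next lemma is the part of the Hamilton--Jacobi equation that does not need it.

\begin{lemma}\label{lem:HJ}
If $(\lambda,v)$ is optimal and $\lambda$ is smooth, then
$$\mathcal H(v,\lambda):=\sum_{j=1}^d\big\langle\partial_j^2\lambda,\Phi(v)-\Theta_j\lambda\big\rangle=0.$$
\end{lemma}

\begin{proof}
Take a minimizing $h$ for $\V(v)$ on $(-\infty,0)$, and continue it by $h_j=\sigma_j\partial_j\lambda$ on $(0,1)$. Let
$$F(t):=\langle\lambda,u^h(t)-m\rangle-\frac12\int_{-\infty}^t\|h\|^2.$$
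Since $\V(u^h(t))\le\frac12\int_{-\infty}^t\|h\|^2$, we have $F(t)\le P(\lambda)=F(0)$. Moreover
$$F'(t)=\mathcal H(u^h(t),\lambda)-\frac12\sum_j\|h_j-\sigma_j\partial_j\lambda\|^2.$$
Hence $\int_0^t\mathcal H\le0\le\int_{-t}^0\mathcal H$ for $0<t<1$. Divide by $t$ and use the continuity of $u^h$.
\end{proof}

\subsection{From the pressure to the entropy}
We prove that (b) implies (c). We will rearrange an optimal pair so as to speed up one piece of $\lambda$. Lemma \ref{lem:HJ} then holds for this piece alone, and a dense family of pieces turns it into a pointwise identity.

\medskip
\emph{Step 1: optimal pairs which survive rearrangement.} By density and continuity, (b) gives $P(\lambda\circ\tau)=P(\lambda)$ for all cube permutations $\tau$ and all $\lambda$ in the ball $\mathcal B=\{\|\lambda\|<\delta\}$ of $\LL^2$.

If two vector-valued functions $f,g\in\LL^2(\T^d)$ have the same law, then $g$ is a strong limit of functions $f\circ\tau$. Indeed, their averages on the cubes of side $1/l$ have laws which are close in the quadratic Wasserstein distance, and by Birkhoff's theorem an optimal coupling of these two laws is given by a permutation. So on $\mathcal B$, $P(\lambda)$ depends only on the law of $\lambda$.

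We claim that for each $\lambda\in\mathcal B$ there is $v$ such that
\begin{equation}\label{eq:robust}
\text{every pair with the same joint law as $(\lambda,v)$ is optimal.}
\end{equation}
Suppose first that $\partial P(\lambda)$ is a single point $v-m$. Then $\partial P(\lambda\circ\tau)=\{v\circ\tau-m\}$, so $(\lambda\circ\tau,v\circ\tau)$ is optimal for every $\tau$. Such $\lambda$ are dense, by Mazur's theorem on continuous convex functions in separable Banach spaces. Taking a weak limit of the corresponding $v$, we find for any $\lambda\in\mathcal B$ a $v$ such that all the pairs $(\lambda\circ\tau,v\circ\tau)$ are optimal. The approximation above, applied to $f=(\lambda,v)$, gives \eqref{eq:robust}.

If $\lambda'$ has the same law as $\lambda$, then $\langle\lambda'-\lambda,v\rangle\le P(\lambda')-P(\lambda)=0$. The support of the law of $(\lambda,v)$ is therefore cyclically monotone: otherwise a cyclic exchange of the values of $\lambda$ between small sets of equal measure would increase $\langle\lambda,v\rangle$. By Rockafellar's theorem \cite[Theorem 24.8]{Ro}, there is a proper convex function $p$ on $\R^n$ with $v(x)\in\partial p(\lambda(x))$ for almost every $x$.

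\medskip
\emph{Step 2: a dense family of loops.} Fix a nonzero $\zeta\in\mathscr C_c^\infty((0,1))$ and an enumeration $(c_i,\xi_i)_{i\ge1}$ of $\Q^n\times\Q^n$. Choose disjoint closed intervals $I_i\subset(0,1)$ of positive length such that $\sum_i|I_i|\sup|c_i+\zeta\xi_i|^2<\delta^2/2$. Let $t_i:I_i\to[0,1]$ be affine and onto. For each $k$, choose a smooth $\lambda_k\in\mathcal B$, depending only on $x_1$, such that
$$\lambda_k(x)=c_i+\zeta(t_i(x_1))\,\xi_i\qquad\text{for }x_1\in I_i,\ i\le k.$$
Let $v_k$ and $p_k$ be given by Step 1.

Fix $i\le k$ and $1\le j\le d$. Exchanging the coordinates $x_1$ and $x_j$ preserves the joint law. So \eqref{eq:robust} and Lemma \ref{lem:HJ} give
$$\int_{\T^d}\partial_1^2\lambda_k\cdot\big(\Phi(v_k)-\Theta_j\lambda_k\big)=0.$$
Now compose $(\lambda_k,v_k)$ with the map which acts by $t_i\mapsto2t_i$ modulo $1$ on $\{x_1\in I_i\}$, and is the identity elsewhere. This map preserves the measure, and the new $\lambda_k$ is still smooth, so the new integral vanishes too. The contribution of $\{x_1\in I_i\}$ has been multiplied by $4$, and the rest is unchanged. Consequently
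\begin{equation}\label{eq:loop}
\frac1{|I_i|}\int_{\{x_1\in I_i\}}\zeta''(t_i)\;\xi_i\cdot\big(\Phi(v_k)-\Theta_j\lambda_k\big)\,\dd x=0\qquad(i\le k,\ 1\le j\le d).
\end{equation}

\medskip
\emph{Step 3: the limit $k\to\infty$.} Each $c\in\Q^n$ is the value of $\lambda_k$, for large $k$, on a fixed set of positive measure, the one associated with $(c,0)$. As $\|v_k\|\le C$, the set $\partial p_k(c)$ contains a vector bounded independently of $k$. Normalizing $p_k(0)=0$, we deduce that $p_k(c)$ is bounded for large $k$, for each $c\in\Q^n$. Along a subsequence, $p_k$ then converges locally uniformly to a finite convex function $p$. The subgradients of $p_k$ are locally bounded. If $y_k\to y$ and $p$ is differentiable at $y$, then $\partial p_k(y_k)$ shrinks to $\nabla p(y)$ \cite[Theorems 10.9 and 24.5]{Ro}.

Fix $\xi\in\Q^n$. For almost every $c\in\R^n$, $p$ is differentiable at $c+\zeta(t)\xi$ for almost every $t$. For such a $c$, choose indices $i(k)\le k$ with $\xi_{i(k)}=\xi$ and $c_{i(k)}\to c$. Dominated convergence in \eqref{eq:loop} gives
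$$\int_0^1\zeta''(t)\;\xi\cdot g_j(c+\zeta(t)\xi)\,\dd t=0,\qquad g_j(c):=\Phi(\nabla p(c))-\Theta_jc.$$
A mollification $g$ of $g_j$ satisfies this identity for every $c$. Integrating by parts,
$$\int_0^1\zeta'(t)^2\;\xi\cdot\D g(c+\zeta(t)\xi)\,\xi\,\dd t=0.$$
Replacing $\xi$ by $\xi/l$ and letting $l\to\infty$, we find that $\D g(c)$ is antisymmetric for every $c$. Then $\partial_\alpha\partial_\beta g_\gamma$ is symmetric in $(\alpha,\beta)$ and antisymmetric in $(\beta,\gamma)$, so it vanishes and $g$ is affine. Removing the mollification, we obtain constant antisymmetric matrices $A_j$ and vectors $b_j$ with
$$\Phi(\nabla p(c))=(\Theta_j+A_j)c+b_j\qquad\text{for almost every }c.$$

The left-hand side does not depend on $j$. Hence neither do $b=b_j$, $M=\Theta_j+A_j$, or its symmetric part $\Theta_j$. By \eqref{eq:Phi}, $\Phi$ is a bi-Lipschitz bijection of $\R^n$. Thus $p$ is $\mathscr C^1$, its gradient $c\mapsto\Phi^{-1}(Mc+b)$ is a homeomorphism, and $\nabla p^*=M^{-1}(\Phi-b)$. The function $s(a)=p^*(a)+a\cdot M^{-1}b$ is a $\Theta$-entropy. This proves Theorem \ref{thm:add}. \qed

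\begin{proof}[Proof of Corollary \ref{cor:gibbs}]
Suppose that $(\pi_{N,m})_N$ is Gibbsian. Let $\tau$ permute the cubes of side $1/l$, and let $N$ be a multiple of $l$. The map $\ffi\mapsto\ffi\circ\tau$ preserves $\rho_N$. In the Hamiltonian it affects only the terms $J_X$ for which $X$ is not contained in one cube, and their total size is $o(N^d)$. The laws of $\ffi$ and $\ffi\circ\tau$ therefore agree up to a factor $e^{o(N^d)}$. By \eqref{eq:pressure}, (b) holds, and so does (c).
\end{proof}

\section{Application to unequal temperatures}\label{sec:appli}
\subsection{Checking the entropy condition}
The map $\Phi$ is not explicit. We can still test condition (c), because it is stable under limits and $\Phi$ stays at bounded distance from $\nabla V$.

\begin{lemma}\label{lem:closed}
Fix $\Theta$ and $c,L'>0$. Let $\mathcal E$ be the set of $L'$-Lipschitz maps $\Psi:\R^n\to\R^n$ which are strongly monotone with constant $c$ and have a $\Theta$-entropy.
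\begin{itemize}
\item[\textnormal{(i)}] For $\Psi\in\mathcal E$, the matrix $A$ and the Jacobian $B=\D\Psi(a)$ satisfy, for almost every $a$,
\begin{equation}\label{eq:lyap}
B\Theta-\Theta B^T=BA+AB^T.
\end{equation}
This equation determines $A$ from a single value of $B$.
\item[\textnormal{(ii)}] $\mathcal E$ is closed under locally uniform convergence and stable under $\Psi\mapsto R^{-1}\Psi(R\,\cdot)$ for $R>0$. It does not change if $\Theta$ is multiplied by a positive number.
\end{itemize}
\end{lemma}

\begin{proof}
With $M=\Theta+A$, the matrix $BM^T=M\,\D^2s\,M^T$ is symmetric, which is \eqref{eq:lyap}. The Frobenius product of $BA+AB^T$ with $A$ is at least $2c|A|^2$. This gives uniqueness, and a bound on $A$ which is uniform over $\mathcal E$. If $\Psi_k\to\Psi$, we may thus assume $A_k\to A$. Then $(\Theta+A)^{-1}\Psi$ is a locally uniform limit of gradients of convex functions, so it is such a gradient. The two invariances follow by rescaling $s$ and $A$.
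\end{proof}

For $n=2$ and $B$ symmetric, with $\Theta$ as in \eqref{eq:twotemp}, equation \eqref{eq:lyap} reduces to
\begin{equation}\label{eq:n2}
(T_2-T_1)B_{12}=A_{12}\,(B_{11}+B_{22}).
\end{equation}

\subsection{Proof of Theorem \ref{thm:twotemp}}
In the setting of \eqref{eq:twotemp}, $\mu(a)=\nabla V(a)$ for constant $a$. By \eqref{eq:close},
\begin{equation}\label{eq:close2}
\sup_{\R^n}|\Phi-\nabla V|\le L\sqrt{\theta/c_0}.
\end{equation}

\emph{Equal temperatures.} If $\Theta=T\,\mathrm{Id}$, then $\mu$ is the gradient of a Hamiltonian $H$, and $\pi_{N,a}$ is proportional to $e^{-H/T}$ on configurations of average $a$. Hence $\Phi_N$ is the gradient of $a\mapsto-TN^{-d}\log\int e^{-H(a+\eta)/T}\dd\eta$, where $\eta$ ranges over configurations of zero average. The limit $\Phi$ is a monotone gradient, so (c) holds with $A=0$. From now on the $T_i$ are not all equal.

\emph{Openness.} Let $V_k\to V$ in $\mathcal P$, all the $V_k$ having an additive free energy. Then $|\nabla V_k(a)-\nabla V(a)|\le\varepsilon_k(1+|a|)$ with $\varepsilon_k\to0$, and $c_0$ and $L$ can be taken independent of $k$. Let $\ffi^a_k$, $\mu_k$ and $\Phi^k$ correspond to $V_k$. Put $w=\ffi_k^a-\ffi^a$, the noise being the same. Stationarity of $\|w\|_{-1}^2$ gives $\E\langle w,\mu_k(\ffi^a_k)-\mu(\ffi^a)\rangle=0$, whence
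$$c_0\,\E\|w\|^2\le\E\big\langle w,(\nabla V-\nabla V_k)(\ffi^a)\big\rangle.$$
With \eqref{eq:mom}, this yields $|\Phi^k(a)-\Phi(a)|\le C\varepsilon_k(1+|a|)$. By Lemma \ref{lem:closed}, $\Phi$ has a $\Theta$-entropy. The potentials with an additive free energy thus form a closed set.

\emph{Density.} Suppose that $V$ has an additive free energy. Fix a nonzero $F\in\mathscr C_c^\infty(\R^n\setminus\{0\})$. For small $\varepsilon>0$, the potentials $V_R:=V+\varepsilon R^2F(\cdot/R)$ belong to $\mathcal P$ and are within $C\varepsilon$ of $V$, uniformly in $R$. We claim that they cannot all have an additive free energy.

Along some sequence $R\to\infty$, $R^{-1}\nabla V(R\,\cdot)$ converges locally uniformly to a map $\Psi$. Then $R^{-1}\nabla V_R(R\,\cdot)\to\Psi+\varepsilon\nabla F$. If the claim were false, \eqref{eq:close2} and Lemma \ref{lem:closed} would give a $\Theta$-entropy to both limits. They agree outside the support of $F$, so they have the same matrix $M=\Theta+A$. Subtracting the two equations \eqref{eq:lyap}, we find that $\D^2F\,M^T$ is symmetric everywhere. After a Fourier transform, $\xi(M\xi)^T$ is symmetric for $\xi$ in a nonempty open set, and hence for all $\xi$. Every vector is then an eigenvector of $M$. So $M$, and with it $\Theta$, is a multiple of the identity, which is a contradiction. This completes the proof of (i).

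\emph{Proof of} (ii). Suppose that the free energy is additive along a sequence $T_1\to0$ with $T_1/T_2$ fixed. By \eqref{eq:close2} and Lemma \ref{lem:closed}, $\nabla V$ has a $\Theta$-entropy. Then \eqref{eq:n2} forces $\partial_{12}V/(\partial_{11}V+\partial_{22}V)$ to be constant.

\emph{Proof of} (iii). Let $\gamma_\pm\ge0$ be the limits of $G''$. By \eqref{eq:close2}, $R^{-1}\Phi(R\,\cdot)$ converges as $R\to\infty$ to a piecewise linear map. On the half-plane $\pm(a_1+a_2)>0$, its Jacobian has diagonal entries $1+\gamma_\pm$ and off-diagonal entries $\gamma_\pm$. If the free energy is additive, Lemma \ref{lem:closed} and \eqref{eq:n2} give
$$(T_2-T_1)\frac{\gamma_+}{1+\gamma_+}=2A_{12}=(T_2-T_1)\frac{\gamma_-}{1+\gamma_-}.$$
Since $\gamma_+\ne\gamma_-$, this is impossible when $T_1\neq T_2$. \qed

\section{Conclusion}
In the strongly monotone regime, the steady state of \eqref{eq:GL} always has a free energy, the one predicted by macroscopic fluctuation theory. It is additive under two conditions only:
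\begin{itemize}
\item the noise is the same in all directions,
\item the limiting cross-diffusion system has an entropy adapted to that noise.
\end{itemize}
The second condition is automatic for one species and exceptional for a mixture at unequal temperatures. Our proof uses the monotonicity of $\mu$ and the additive form of the noise through Lemma \ref{lem:dual}. It does not cover non-convex potentials, density-dependent mobilities or mixtures of particles.

\section*{Appendix}
\emph{Proof of Lemma \ref{lem:dual}.} Let $U=(-\Delta_N)^{-1}w$, so that $\|w\|_{-1}^2=\langle w,U\rangle=\sum_j\|\dN_jU\|^2$. Testing the equation with $U$, and using $\|w\|_{-1}\le\|w\|$, we get
$$\frac{\dd}{\dd t}\|w\|_{-1}^2=-2\langle w,z\rangle+2\sum_j\langle\dN_jU,g_j\rangle\le-2c_0\|w\|^2+2\|w\|\,\|g\|.$$
The last term is at most $c_0\|w\|^2+c_0^{-1}\|g\|^2$. \qed

\end{document}
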